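\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[top=3.5cm,bottom=3.5cm,left=3.5cm,right=3.5cm]{geometry}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\bo}{\boldsymbol{0}}
\newcommand{\bD}{\boldsymbol{D}}
\newcommand{\bF}{\boldsymbol{F}}
\newcommand{\bG}{\boldsymbol{G}}
\newcommand{\bJ}{\boldsymbol{J}}
\newcommand{\bK}{\boldsymbol{K}}
\newcommand{\bS}{\boldsymbol{S}}
\newcommand{\ff}{\boldsymbol{f}}
\newcommand{\hh}{\boldsymbol{h}}
\newcommand{\nn}{\boldsymbol{n}}
\newcommand{\uu}{\boldsymbol{u}}
\newcommand{\vv}{\boldsymbol{v}}
\newcommand{\ww}{\boldsymbol{w}}
\newcommand{\sg}{\boldsymbol{\sigma}}
\newcommand{\vp}{\boldsymbol{\varphi}}
\newcommand{\ps}{\boldsymbol{\psi}}
\newcommand{\ze}{\boldsymbol{\zeta}}
\newcommand{\oS}{\overline{\bS}}
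\newcommand{\oD}{\overline{\bD}}
\newcommand{\osg}{\overline{\sg}}
\newcommand{\ov}{\overline{\vv}}
\newcommand{\po}{\partial\Omega}
\newcommand{\pt}{\partial_t}
\newcommand{\tow}{\rightharpoonup}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\curl}{curl}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{theorem*}{Theorem}
\numberwithin{equation}{section}

\begin{document}

\title[Dynamic slip without Lipschitz truncation]{On Navier--Stokes-like flows with dynamic slip: existence without Lipschitz truncation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Abbatiello, Bul\'i\v{c}ek and Maringov\'a proved that weak solutions exist for incompressible fluids described by a maximal monotone $r$-graph, $r>6/5$, under the dynamic slip boundary condition. Their argument uses three nested approximations and the solenoidal parabolic Lipschitz truncation. We prove the same theorem with one approximation and no Lipschitz truncation. The stress is identified by testing the equation with the solution of a linear backward Stokes problem and completing a square. The only harmonic analysis needed for this is the $L^s$-theory of the Laplace and heat equations in the whole space.
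\end{abstract}

\maketitle

\section{Introduction}\label{intro}

The motion of a homogeneous incompressible fluid is determined by the balance of linear momentum and by two material relations. The first connects the stress $\bS$ with the symmetric velocity gradient $\bD\vv:=\frac12(\nabla\vv+(\nabla\vv)^\top)$. The second connects the wall shear stress with the slip velocity. For molten polymers the latter may involve the acceleration at the wall, and one then speaks of dynamic slip, see \cite{H}. An existence theory for this boundary condition, with both relations given implicitly, was established by Abbatiello, Bul\'i\v{c}ek and Maringov\'a in \cite{ABM}. The purpose of this paper is to give a short proof of their main theorem in its full generality.

\subsection*{Problem formulation}

Let $\Omega\subset\R^3$ be a bounded Lipschitz domain with outer normal $\nn$, let $T>0$, and put $Q:=(0,T)\times\Omega$ and $\Gamma:=(0,T)\times\po$. Given $\alpha,\beta>0$, a force $\ff$ and an initial velocity $\vv_0$, the problem reads
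\begin{subequations}\label{problem}
\begin{align}
\diver\vv=0,\qquad \pt\vv+\diver(\vv\otimes\vv)-\diver\bS+\nabla p&=\ff &&\text{in }Q,\\
\vv\cdot\nn=0,\qquad -(\bS\nn)_\tau&=\alpha\sg+\beta\pt\vv &&\text{on }\Gamma,\\
(\bS,\bD\vv)&\in\A &&\text{in }Q,\label{grA}\\
(\sg,\vv)&\in\B &&\text{on }\Gamma,\\
\vv(0)&=\vv_0 &&\text{in }\overline{\Omega}.
\end{align}
\end{subequations}
The subscript $\tau$ marks the tangential part, $\A$ is a maximal monotone $r$-graph and $\B$ is a maximal monotone $2$-graph (Definition~\ref{defgraph}).

\subsection*{Earlier proofs and the exponent $r$}

If $r\ge 11/5$, the velocity is an admissible test function, and \eqref{grA} survives weak limits by the method of Minty \cite{Minty}. For explicit relations this case goes back to Ladyzhenskaya \cite{Lady} and Lions \cite{Lions}. For smaller $r$ the convective term forbids such testing. The $L^\infty$-truncation reaches $r>8/5$, see \cite{FMS,Wolf}. The range $r>6/5$ was obtained by Diening, R\r{u}\v{z}i\v{c}ka and Wolf \cite{DRW} with a parabolic Lipschitz truncation, building on \cite{KL}, and was extended to graphs in \cite{BGMS}. Breit, Diening and Schwarzacher \cite{BDS} simplified the argument by making the truncation solenoidal. Their construction uses the Bogovski\u{\i} operator, a biharmonic correction, parabolic maximal functions, a Whitney covering and parabolic Poincar\'e inequalities. The later proofs known to us that cover all $r>6/5$, for instance \cite{ST,BMM2,LSS}, also rest on a Lipschitz truncation.

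The proof in \cite{ABM} passes to the limit three times: in a Galerkin scheme built on a special eigenbasis, in a regularization of the graphs (by the results of \cite{BMM1}), and in a cut-off of the convective term. The last passage applies \cite{BDS}, and the biting lemma is then used for the energy inequality.

\subsection*{Idea of the proof}

Let $\uu$ and $\bG$ be the differences between the approximate velocity and stress and their weak limits. Up to a small error, $\pt\uu-\diver\bG$ is a gradient. We have to bound the integral of $\bG:\nabla\uu$ from above on a large set. We take the set $E$ where $|\nabla\uu|\le\lambda$ and $|\bG|\le\lambda^{r-1}$, put $\mu:=\lambda^{r-2}$, and test with the solution $\vp$ of the backward Stokes problem with viscosity $\mu$ and forcing $-\diver\big((\bG+\mu\nabla\uu)\chi_E\big)$. Apart from localization, completing a square gives
\[
\int_E\bG:\nabla\uu+\mu\int_E|\nabla\uu-\nabla\vp|^2\le-\int_{Q\setminus E}(\bG-\mu\nabla\uu):\nabla\vp .
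\]
Linear theory bounds $\nabla\vp$ in every $L^s$, $2\le s<\infty$. By H\"older's inequality, the right-hand side then sees essentially only the points where $|\nabla\uu|^r+|\bG|^{r'}$ is comparable to $\lambda^r$. Hence it is summable over dyadic $\lambda$, and so it is small for a suitable level.

Several ingredients are borrowed. Cutting off the values of a field and restoring a differential constraint by a singular integral is the device behind the decomposition lemma of Fonseca and M\"uller \cite{FM}, and it is close in spirit to the use of the Hodge decomposition by Iwaniec and Sbordone \cite{IS}. The related theory of $\mathcal{A}$-quasiconvexity is extended to non-homogeneous operators in \cite{SX}, and applied there to a variational notion of solution for non-Newtonian fluids. The scaling $\mu=\lambda^{r-2}$, the selection of a good level and the use of a vector potential all appear in the Lipschitz truncation method \cite{KL,DMS,DRW,BDS}. The outcome, Lemma~\ref{key}, is a parabolic relative of the div--curl lemmas in \cite{CDM,BBS}, and it plays the role that \cite[Corollary~2.4]{BDS} has in \cite{ABM}. Our contribution is its proof by the linear test function above, together with the reduction of the existence proof to one limit passage.

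\subsection*{Result}

Section~\ref{spaces} describes the function spaces, which are those of \cite{ABM}. In Section~\ref{graphs} we regularize the graphs without changing their growth. Section~\ref{divcurl} contains the div--curl inequality, and Section~\ref{flow} the precise statement and the proof of the theorem. The linear Stokes problem is solved in Appendix~\ref{stokes}. No lemma of \cite{ABM}, \cite{BMM1} or \cite{BDS} is used. Besides standard facts on Sobolev and Bochner spaces, we quote only textbook results: two existence theorems for monotone operators, and the $L^s$-estimates for the Riesz transforms and for the heat equation. In informal terms, we prove the following.

\begin{theorem*}
For every $r>6/5$ and all data of finite energy, problem \eqref{problem} has a global weak solution that obeys the energy inequality. For $r\ge11/5$ it obeys the energy equality.
\end{theorem*}

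\subsection*{Notation}

We write $Q_t:=(0,t)\times\Omega$, $\Gamma_t:=(0,t)\times\po$ and $s':=s/(s-1)$. The operators $\nabla$, $\diver$, $\curl$ and $\Delta$ act in space, with $(\nabla\vv)_{ij}=\partial_jv_i$ and $(\diver\bF)_i=\sum_j\partial_jF_{ij}$. The indicator function of a set $E$ is $\chi_E$, and $\C_w$ stands for weakly continuous functions. Lebesgue and surface measures are omitted from integrals. Subsequences keep the original index. Constants $c,C>0$ may change from one occurrence to the next, and they do not depend on the approximation index $n$ unless written as $C_n$.

\section{Function spaces}\label{spaces}

\subsection*{Gelfand triplet}

Let $\mathcal V$ consist of the pairs $(\vv,\vv|_{\po})$, where $\vv\in\C^{0,1}(\overline\Omega)$, $\diver\vv=0$ in $\Omega$ and $\vv\cdot\nn=0$ on $\po$. For $s\in(1,\infty)$, let $V_s$ and $H$ be the closures of $\mathcal V$ in the norms
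\begin{align*}
\|(\vv,\boldsymbol g)\|_{V_s}&:=\|\vv\|_{W^{1,s}(\Omega)}+\|\vv\|_{L^2(\Omega)}+\|\boldsymbol g\|_{L^2(\po)},\\
\|(\vv,\boldsymbol g)\|_H&:=\big(\|\vv\|^2_{L^2(\Omega)}+\beta\|\boldsymbol g\|^2_{L^2(\po)}\big)^{1/2}.
\end{align*}
We denote a pair by its first component. In $V_s$ the second component is the trace of the first. The space $V_s$ is separable and reflexive, and it is dense in the Hilbert space $H$. Thus $V_s\hookrightarrow H\equiv H^*\hookrightarrow V_s^*$ is a Gelfand triplet. Consequently \cite[Proposition~23.23]{Z}, if $\vv\in L^s(0,T;V_s)$ and $\pt\vv\in L^{s'}(0,T;V_s^*)$, then $\vv\in\C([0,T];H)$ and
\begin{equation}\label{parts}
\int_0^t\langle\pt\vv,\vv\rangle_{V_s}=\tfrac12\|\vv(t)\|_H^2-\tfrac12\|\vv(0)\|_H^2\qquad\text{for all }t\in[0,T].
\end{equation}

For $r>6/5$ we set
\begin{equation}\label{defz}
z:=\max\Big\{r,\frac{5r}{5r-6}\Big\},\qquad\text{so that}\qquad z'=\min\Big\{r',\frac{5r}6\Big\}.
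\end{equation}
Then $z\ge11/5$, and $z=r$ if $r\ge11/5$. We have
$V_z\hookrightarrow V_r\hookrightarrow H\hookrightarrow V_r^*\hookrightarrow V_z^*$.
Since $z>2$, the norm of $V_z$ is equivalent to that of $W^{1,z}(\Omega)$, and $V_z\hookrightarrow H$ is compact. So is its adjoint $H\hookrightarrow V_z^*$.

\subsection*{Basic inequalities}

For $\vv\in V_r$, the Korn and Gagliardo--Nirenberg inequalities give
\begin{equation}\label{korn}
\|\vv\|_{V_r}\le C\big(\|\bD\vv\|_{L^r(\Omega)}+\|\vv\|_H\big),\qquad
\|\vv\|_{L^{5r/3}(\Omega)}^{5r/3}\le C\|\vv\|_H^{2r/3}\|\vv\|_{V_r}^r .
\end{equation}
We also need Ehrling's inequality: for every $\kappa>0$,
\begin{equation}\label{ehrling}
\|\vv\|_{L^1(\Omega)}+\|\vv\|_{L^1(\po)}\le\kappa\|\vv\|_{V_r}+C(\kappa)\|\vv\|_{V_z^*}\qquad\text{for all }\vv\in V_r.
\end{equation}
Otherwise there would be a sequence, bounded in $V_r$ and tending to zero in $V_z^*$, on which the left-hand side equals one. It would tend to zero weakly in $V_r$. This is impossible, because the embedding into $L^1(\Omega)$ and the trace into $L^1(\po)$ are compact on $W^{1,r}(\Omega)$.

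Finally, for $\delta\ge0$,
\begin{equation}\label{cancel}
\int_\Omega\frac{\vv\otimes\vv}{1+\delta|\vv|^2}:\nabla\vv=0\qquad\text{for all }\vv\in V_z.
\end{equation}
Indeed, for $\vv\in\mathcal V$ the integrand is $\diver\big(\Theta(|\vv|^2)\vv\big)$ with $\Theta'(y)=\frac12(1+\delta y)^{-1}$, and the Gauss theorem applies. The general case follows by density, as $W^{1,z}(\Omega)\hookrightarrow L^{2z'}(\Omega)$.

\section{Maximal monotone graphs}\label{graphs}

Let $\X$ be a finite-dimensional Euclidean space with scalar product ``$:$''. For $\B$ we take $\X=\R^3$. For $\A$ we take $\R^{3\times3}$ or its subspace of symmetric matrices; the proof covers both conventions.

\begin{definition}\label{defgraph}
Let $r\in(1,\infty)$. A set $\A\subset\X\times\X$ is a maximal monotone $r$-graph if
\begin{itemize}
\item[(A1)] $(\bo,\bo)\in\A$;
\item[(A2)] $(\bS-\oS):(\bD-\oD)\ge0$ whenever $(\bS,\bD),(\oS,\oD)\in\A$;
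\item[(A3)] a pair $(\bS,\bD)$ that satisfies this inequality for all $(\oS,\oD)\in\A$ lies in $\A$;
\item[(A4)] $\bS:\bD\ge C_1(|\bS|^{r'}+|\bD|^r)-C_2$ on $\A$, for some $C_1,C_2>0$.
\end{itemize}
\end{definition}

By (A2) and (A3), $\A$ is closed. Since $\A$ has a countable dense subset, (A3) also yields a criterion for measurable functions $\bS$ and $\bD$:
\begin{equation}\label{criterion}
\begin{gathered}
\text{if }(\bS-\oS):(\bD-\oD)\ge0\text{ a.e.\ for each fixed }(\oS,\oD)\in\A,\\
\text{then }(\bS,\bD)\in\A\text{ a.e.}
\end{gathered}
\end{equation}

We regularize $\A$ by the Yosida approximation associated with $\bJ(\bS):=|\bS|^{r'-2}\bS$, in the manner of \cite{BCP}. This choice of $\bJ$ preserves the exponent $r$.

\begin{lemma}\label{yosida}
Let $\A$ be a maximal monotone $r$-graph and $n\in\N$. There is a continuous monotone map $\bS^*_n:\X\to\X$ with $\bS_n^*(\bo)=\bo$ such that, for all $\bD\in\X$ and all $(\oS,\oD)\in\A$,
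\begin{gather}
\big(\bS^*_n(\bD)-\oS\big):\big(\bD-\oD-\tfrac1n\bJ(\oS)\big)\ge0,\label{mono}\\
\bS_n^*(\bD):\bD\ge c\big(|\bS^*_n(\bD)|^{r'}+|\bD|^r\big)-C,\qquad |\bS_n^*(\bD)|\le C(1+|\bD|^{r-1}).\label{coerc}
\end{gather}
\end{lemma}

\begin{proof}
By Browder's theorem \cite[Theorem~32.A]{Z}, the sum of a maximal monotone operator on $\X$ whose graph contains the origin and of a continuous monotone coercive map is surjective. Hence every $\bD\in\X$ can be written as
\begin{equation}\label{split}
\bD=\tilde\bD+\tfrac1n\bJ(\bS)\qquad\text{with }(\bS,\tilde\bD)\in\A.
\end{equation}
For two such representations, (A2) gives
\[
(\bS_1-\bS_2):(\bD_1-\bD_2)\ge\tfrac1n(\bS_1-\bS_2):(\bJ(\bS_1)-\bJ(\bS_2)),
\]
and the right-hand side is positive unless $\bS_1=\bS_2$. So $\bS_n^*(\bD):=\bS$ is well defined and monotone. It maps $\oD+\frac1n\bJ(\oS)$ to $\oS$, which proves \eqref{mono} and $\bS_n^*(\bo)=\bo$. In \eqref{split} we have $\bS:\bD\ge\bS:\tilde\bD$ and $|\bD|^r\le2^{r-1}(|\tilde\bD|^r+|\bS|^{r'})$. Thus (A4) gives the first bound in \eqref{coerc}, and Young's inequality gives the second. Being locally bounded with a closed graph, $\bS_n^*$ is continuous.
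\end{proof}

The map obtained in this way from the $2$-graph $\B$ is denoted by $\sg_n^*$. In that case $\bJ$ is the identity.

\section{A parabolic div--curl inequality}\label{divcurl}

The next lemma replaces the Lipschitz truncation. It involves neither graphs nor boundary conditions.

\begin{lemma}\label{key}
Let $r\in(1,\infty)$ and $1<q<\min\{r,r'\}$. Let $\uu^n$ be bounded in $L^r(0,T;W^{1,r}(\Omega))$, with $\diver\uu^n=0$, and let
\[
\uu^n\to\bo\ \text{ strongly in }L^q(Q),\qquad\bG^n\tow\bo\ \text{ weakly in }L^{r'}(Q).
\]
Assume that there are numbers $\varepsilon_n\to0$ such that
\begin{equation}\label{hyp}
\Big|\int_Q\bG^n:\nabla\vp-\uu^n\cdot\pt\vp\Big|\le\varepsilon_n\|\nabla\vp\|_{L^{q'}(Q)}
\end{equation}
for all $\vp\in\C_0^\infty(Q)$ with $\diver\vp=0$. Then for each $\eta\in\C_0^\infty(Q)$ there are a subsequence and measurable sets $E_n\subset Q$ such that
\begin{equation}\label{concl}
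|Q\setminus E_n|\to0\qquad\text{and}\qquad\limsup_{n\to\infty}\int_{E_n}\eta^2\,\bG^n:\nabla\uu^n\le0.
\end{equation}
\end{lemma}

\begin{proof}
The functions $g_n:=\max\{|\nabla\uu^n|,|\bG^n|^{1/(r-1)}\}$ are bounded in $L^r(Q)$. Fix $\lambda>0$ and put
\[
\mu:=\lambda^{r-2},\qquad E_n^\lambda:=\{g_n\le\lambda\}\subset Q,\qquad \bF^n:=\eta\,(\bG^n+\mu\nabla\uu^n)\chi_{E_n^\lambda}.
\]
We extend $\bF^n$ by zero to $\R\times\R^3$. Let $\ps^n$, $\pi^n$ and $\vp^n=\curl\ps^n$ be given by Lemma~\ref{linear}, with data $\bF^n$, $\mu$ and $s=q'$. Since $|\bF^n|\le2\lambda^{r-1}\|\eta\|_\infty$, estimate \eqref{linest} shows that, for fixed $\lambda$,
\begin{equation}\label{psibound}
\ps^n,\ \nabla\ps^n,\ \nabla^2\ps^n,\ \pt\ps^n,\ \pi^n\quad\text{are bounded in }L^{q'}(\R\times\R^3).
\end{equation}
By the Aubin--Lions lemma, $\ps^n$ and $\nabla\ps^n$ are relatively compact in $L^{q'}(Q)$.

Until the last step we drop the index $n$ and write $E$ for $E_n^\lambda$. The symbol $o(1)$ denotes terms that vanish as $n\to\infty$ with $\lambda$ and $\eta$ fixed. In particular, the integral of $\uu$ against a sequence bounded in $L^{q'}(Q)$ is $o(1)$.

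\smallskip
\noindent\textit{Testing the two equations with each other.}
For $\ze\in\C_0^\infty(Q)$, assumption \eqref{hyp} gives
\[
\Big|\int_Q\bG:\nabla\curl\ze-\curl\uu\cdot\pt\ze\Big|\le\varepsilon_n\|\nabla\curl\ze\|_{L^{q'}(Q)}.
\]
By mollification this remains true for $\ze=\eta\ps$, and then the right-hand side is $o(1)$ by \eqref{psibound}. The difference $\nabla\curl(\eta\ps)-\eta\nabla\vp$ is a linear combination of $\ps$ and $\nabla\ps$ with fixed bounded coefficients. It is therefore relatively compact in $L^{q'}(Q)$, and its integral against the weakly null sequence $\bG$ is $o(1)$. Also,
$\int_Q\curl\uu\cdot\ps\,\pt\eta=\int_Q\uu\cdot\curl(\ps\,\pt\eta)=o(1)$. Hence
\begin{equation}\label{first}
\int_Q\eta\,\bG:\nabla\vp-\eta\curl\uu\cdot\pt\ps=o(1).
\end{equation}
Next we take $\ww=\eta\uu$ in \eqref{linweak}. The terms in which a derivative falls on $\eta$ are $o(1)$ by \eqref{psibound}. This includes the pressure term, because $\diver\ww=\uu\cdot\nabla\eta$. Moreover, $\int_Q\ps\cdot\curl\ww=\int_Q\eta\,\vp\cdot\uu=o(1)$. What remains is
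\begin{equation}\label{second}
\int_Q\mu\eta\,\nabla\uu:\nabla\vp-\eta\curl\uu\cdot\pt\ps-\eta\,\bF:\nabla\uu=o(1).
\end{equation}

\smallskip
\noindent\textit{Completing the square.}
Subtract \eqref{second} from \eqref{first}, so that the time derivative cancels. Then add the inequality $\int_Q\mu|\nabla\vp|^2-\bF:\nabla\vp\le0$, which follows from \eqref{linenergy}. The result is
\[
\int_Q\eta\,(\bG-\mu\nabla\uu):\nabla\vp+\eta\,\bF:\nabla\uu-\bF:\nabla\vp+\mu|\nabla\vp|^2\le o(1).
\]
By the definition of $\bF$, the integrand equals
\begin{align*}
&\eta^2\,\bG:\nabla\uu+\mu|\eta\nabla\uu-\nabla\vp|^2&&\text{in }E,\\
&\eta\,(\bG-\mu\nabla\uu):\nabla\vp+\mu|\nabla\vp|^2&&\text{in }Q\setminus E.
\end{align*}
We discard the squares, and use H\"older's inequality and the bound $\mu\|\nabla\vp\|_{L^{q'}}\le C\|\bF\|_{L^{q'}}$ from \eqref{linest}. With $C$ depending only on $q$ and $\eta$, we obtain
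\begin{equation}\label{square}
\int_E\eta^2\,\bG:\nabla\uu\le\frac C\mu\,\|\bG-\mu\nabla\uu\|_{L^q(Q\setminus E)}\,\|\bG+\mu\nabla\uu\|_{L^{q'}(E)}+o(1).
\end{equation}

\smallskip
\noindent\textit{Estimate of the right-hand side.}
With $\theta:=g/\lambda$ we have $|\bG\pm\mu\nabla\uu|\le\lambda^{r-1}(\theta^{r-1}+\theta)$. Since $q<\min\{r,r'\}$ and $q'>\max\{r,r'\}$, there is $\gamma>0$ with
\[
q\max\{1,r-1\}\le r-\gamma,\qquad q'\min\{1,r-1\}\ge r+\gamma.
\]
As $\theta>1$ in $Q\setminus E$ and $\theta\le1$ in $E$, it follows that
\[
|\bG-\mu\nabla\uu|^q\le(2\lambda^{r-1})^q\,\theta^{r-\gamma}\ \text{ in }Q\setminus E,\qquad
|\bG+\mu\nabla\uu|^{q'}\le(2\lambda^{r-1})^{q'}\theta^{r+\gamma}\ \text{ in }E.
\]
Define
\[
I_n(\lambda):=\int_Qg_n^r\,\min\Big\{\frac{g_n}\lambda,\frac\lambda{g_n}\Big\}^\gamma=\lambda^r\Big(\int_E\theta^{r+\gamma}+\int_{Q\setminus E}\theta^{r-\gamma}\Big).
\]
The product of the two norms in \eqref{square} is at most $4\lambda^{2r-2}\big(\lambda^{-r}I_n(\lambda)\big)^{1/q+1/q'}=4\mu I_n(\lambda)$. Therefore
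\begin{equation}\label{level}
\int_{E_n^\lambda}\eta^2\,\bG^n:\nabla\uu^n\le CI_n(\lambda)+o(1),\qquad\text{with }C\text{ independent of }\lambda.
\end{equation}

\smallskip
\noindent\textit{Choice of the level.}
For every $y>0$ we have $\sum_{k\in\N}\min\{2^{-k}y,2^k/y\}^\gamma\le2/(1-2^{-\gamma})$. So $\sum_kI_n(2^k)\le C$ uniformly in $n$. By Fatou's lemma the numbers $\ell_k:=\liminf_{n\to\infty}I_n(2^k)$ are summable, and hence $\ell_k\to0$. Using \eqref{level}, we choose $n_1<n_2<\dots$ such that the sets $E_{n_k}:=E_{n_k}^{2^k}$ satisfy
\[
\int_{E_{n_k}}\eta^2\,\bG^{n_k}:\nabla\uu^{n_k}\le C\ell_k+\frac1k .
\]
Chebyshev's inequality gives $|Q\setminus E_{n_k}|\le C2^{-kr}$, and \eqref{concl} follows.
\end{proof}

\section{Navier--Stokes-like flow}\label{flow}

The notion of solution and the theorem are those of \cite[Definition~5.1 and Theorem~5.2]{ABM}. The exponent $z$ is given by \eqref{defz}.

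\begin{definition}\label{defsol}
A triplet $(\vv,\bS,\sg)$ is a weak solution to \eqref{problem} if
\begin{gather*}
\vv\in L^r(0,T;V_r)\cap\C_w([0,T];H),\qquad\pt\vv\in L^{z'}(0,T;V_z^*),\\
\bS\in L^{r'}(Q),\qquad\sg\in L^\infty(0,T;L^2(\po)),
\end{gather*}
if $(\bS,\bD\vv)\in\A$ a.e.\ in $Q$ and $(\sg,\vv)\in\B$ a.e.\ on $\Gamma$, if $\|\vv(t)-\vv_0\|_H\to0$ as $t\to0_+$, and if
\begin{equation}\label{weak}
\langle\pt\vv,\vp\rangle_{V_z}-\int_\Omega(\vv\otimes\vv):\nabla\vp+\int_\Omega\bS:\bD\vp+\alpha\int_{\po}\sg\cdot\vp=\langle\ff,\vp\rangle_{V_z}
\end{equation}
for a.e.\ $t\in(0,T)$ and all $\vp\in V_z$.
\end{definition}

\begin{theorem}\label{main}
Let $\Omega\subset\R^3$ be a bounded Lipschitz domain, $T,\alpha,\beta>0$ and $r\in(6/5,\infty)$. Let $\A$ be a maximal monotone $r$-graph, $\B$ a maximal monotone $2$-graph, $\ff\in L^{r'}(0,T;V_r^*)$ and $\vv_0\in H$. Then \eqref{problem} has a weak solution such that, for all $t\in[0,T]$,
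\begin{equation}\label{energy}
\tfrac12\|\vv(t)\|_H^2+\int_{Q_t}\bS:\bD\vv+\alpha\int_{\Gamma_t}\sg\cdot\vv\le\int_0^t\langle\ff,\vv\rangle_{V_r}+\tfrac12\|\vv_0\|_H^2 .
\end{equation}
If $r\ge11/5$, then \eqref{energy} is an equality.
\end{theorem}

\subsection{Existence for the approximating problem}

We choose the approximation so that it falls under the classical theorem on monotone evolution equations, which we recall.

\begin{proposition}[{\cite[Chapter~2, \S1]{Lions}, \cite[Theorem~30.A]{Z}}]\label{lions}
Let $V\hookrightarrow H\hookrightarrow V^*$ be a Gelfand triplet with $V$ separable and reflexive, and let $z\ge2$ and $\omega\ge0$. Let $A:V\to V^*$ be continuous and satisfy, for all $v,w\in V$,
\[
\|Av\|_{V^*}\le C(1+\|v\|_V^{z-1}),\quad\langle Av,v\rangle\ge c\|v\|_V^z,\quad\langle Av-Aw,v-w\rangle\ge-\omega\|v-w\|_H^2 .
\]
Then for $f\in L^{z'}(0,T;V^*)$ and $v_0\in H$ there is $v\in L^z(0,T;V)$ with $\pt v\in L^{z'}(0,T;V^*)$, $\pt v+Av=f$ and $v(0)=v_0$.
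\end{proposition}

The quoted theorem treats $\omega=0$ and, in the version of \cite{Z}, allows $A$ to depend on time. The case $\omega>0$ is its application to the unknown $e^{-\omega t}v$ and the monotone operators $w\mapsto e^{-\omega t}A(e^{\omega t}w)+\omega w$.

Let $\bK_n(\vv):=(\vv\otimes\vv)/(1+|\vv|^2/n)$. This function is bounded and Lipschitz continuous on $\R^3$, with some Lipschitz constant $L_n$. Define $M,A_n:V_z\to V_z^*$ by
\begin{align*}
\langle M\vv,\vp\rangle&:=\int_\Omega(1+|\nabla\vv|^{z-2})\nabla\vv:\nabla\vp+|\vv|^{z-2}\vv\cdot\vp,\\
\langle A_n\vv,\vp\rangle&:=\int_\Omega\bS_n^*(\bD\vv):\bD\vp-\int_\Omega\bK_n(\vv):\nabla\vp+\alpha\int_{\po}\sg_n^*(\vv)\cdot\vp+\frac1n\langle M\vv,\vp\rangle .
\end{align*}
By Lemma~\ref{yosida} and $z\ge\max\{r,2\}$, the operator $A_n$ is continuous and $\|A_n\vv\|_{V_z^*}\le C_n(1+\|\vv\|_{V_z}^{z-1})$. The maps $\bS_n^*$ and $\sg_n^*$ are monotone and vanish at zero. Together with \eqref{cancel}, this gives $\langle A_n\vv,\vv\rangle\ge\frac cn\|\vv\|_{V_z}^z$ and
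\begin{align*}
\langle A_n\vv-A_n\ww,\vv-\ww\rangle&\ge\frac1n\|\nabla(\vv-\ww)\|_{L^2(\Omega)}^2-L_n\|\vv-\ww\|_{L^2(\Omega)}\|\nabla(\vv-\ww)\|_{L^2(\Omega)}\\
&\ge-\frac{nL_n^2}4\|\vv-\ww\|_H^2 .
\end{align*}
Since $\ff\in L^{z'}(0,T;V_z^*)$, Proposition~\ref{lions} provides $\vv^n\in L^z(0,T;V_z)\cap\C([0,T];H)$ with
\begin{equation}\label{approx}
\pt\vv^n+A_n\vv^n=\ff\quad\text{in }L^{z'}(0,T;V_z^*),\qquad\vv^n(0)=\vv_0 .
\end{equation}
We put $\bS^n:=\bS_n^*(\bD\vv^n)$ and $\sg^n:=\sg_n^*(\vv^n)$.

\subsection{Proof of Theorem~\ref{main}}

We let $n\to\infty$ in \eqref{approx}.

\subsubsection*{Uniform estimates and limit passage}

Testing \eqref{approx} with $\vv^n$ and using \eqref{parts} and \eqref{cancel}, we get for all $t\in[0,T]$
\begin{equation}\label{energyn}
\begin{split}
\tfrac12\|\vv^n(t)\|_H^2+\int_{Q_t}\bS^n:\bD\vv^n+\alpha\int_{\Gamma_t}\sg^n\cdot\vv^n&+\frac1n\int_0^t\langle M\vv^n,\vv^n\rangle\\
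&=\int_0^t\langle\ff,\vv^n\rangle_{V_r}+\tfrac12\|\vv_0\|_H^2 .
\end{split}
\end{equation}
All terms on the left are non-negative. By \eqref{korn}, the right-hand side does not exceed $C(1+\|\bD\vv^n\|_{L^r(Q)}+\sup_t\|\vv^n(t)\|_H)$. Hence \eqref{coerc}, Young's inequality and \eqref{korn} yield
\[
\sup_{t}\|\vv^n(t)\|_H+\|\vv^n\|_{L^r(0,T;V_r)}+\|\vv^n\|_{L^{5r/3}(Q)}+\|\bS^n\|_{L^{r'}(Q)}+\frac1n\|\vv^n\|^z_{L^z(0,T;V_z)}\le C.
\]
The bound on the last term implies
\begin{equation}\label{Mzero}
\frac1n\|M\vv^n\|_{L^{z'}(0,T;V_z^*)}\le\frac Cn\big(1+n^{(z-1)/z}\big)\to0 .
\end{equation}
As $\beta>0$ and $|\sg^n|\le C(1+|\vv^n|)$, both $\vv^n$ and $\sg^n$ are bounded in $L^\infty(0,T;L^2(\po))$. Also, $\bK_n(\vv^n)$ is bounded in $L^{5r/6}(Q)$. By \eqref{defz} and \eqref{approx}, $\pt\vv^n$ is therefore bounded in $L^{z'}(0,T;V_z^*)$.

So the functions $\vv^n:[0,T]\to V_z^*$ are equicontinuous. They take values in a ball of $H$, which is compact in $V_z^*$. By the Arzel\`a--Ascoli theorem, a subsequence converges to some $\vv$ in $\C([0,T];V_z^*)$. Together with the bound in $H$, this gives
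\begin{equation}\label{everyt}
\vv^n(t)\tow\vv(t)\ \text{ in }H\text{ for all }t\in[0,T],\qquad\vv\in\C_w([0,T];H),\qquad\vv(0)=\vv_0 .
\end{equation}
For a further subsequence,
\begin{equation}\label{conv}
\begin{aligned}
\vv^n&\tow\vv&&\text{weakly in }L^r(0,T;V_r)\text{ and in }L^2(\Gamma),\\
\pt\vv^n&\tow\pt\vv&&\text{weakly in }L^{z'}(0,T;V_z^*),\\
\bS^n&\tow\bS&&\text{weakly in }L^{r'}(Q),\\
\sg^n&\tow^*\sg&&\text{weakly$^*$ in }L^\infty(0,T;L^2(\po)).
\end{aligned}
\end{equation}
Applying \eqref{ehrling} to $\vv^n-\vv$ and integrating in time, we see that $\vv^n\to\vv$ in $L^1(Q)$ and in $L^1(\Gamma)$. We may assume that the convergence holds a.e.\ in $Q$ and a.e.\ on $\Gamma$.

Fix $q\in(1,z')$. Then $q<\min\{r,r'\}$ and $q<5r/6$, and Vitali's theorem gives
\begin{equation}\label{strong}
\vv^n\to\vv\quad\text{and}\quad\bK_n(\vv^n)\to\vv\otimes\vv\qquad\text{strongly in }L^q(Q).
\end{equation}
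The second convergence also holds weakly in $L^{z'}(Q)$. Thus every term of \eqref{approx} converges weakly in $L^{z'}(0,T;V_z^*)$, and the limit equation is \eqref{weak}.

\subsubsection*{Identification on the boundary}

Let $(\osg,\ov)\in\B$. By \eqref{mono},
\[
(\sg^n-\osg)\cdot\frac{\vv^n-\ov-\frac1n\osg}{1+|\vv^n|}\ge0\qquad\text{a.e.\ on }\Gamma.
\]
The fraction is uniformly bounded and converges a.e., so it converges in $L^2(\Gamma)$. The product therefore converges weakly in $L^1(\Gamma)$, and we find $(\sg-\osg)\cdot(\vv-\ov)\ge0$ a.e. By \eqref{criterion}, $(\sg,\vv)\in\B$ a.e.\ on $\Gamma$.

\subsubsection*{Identification inside the domain}

Let $\uu^n:=\vv^n-\vv$ and let $\bG^n$ be the symmetric part of $\bS^n-\bS$. We subtract \eqref{weak} from \eqref{approx} and test with a solenoidal $\vp\in\C_0^\infty(Q)$. All boundary contributions vanish, including the one contained in $\langle\pt\uu^n,\vp\rangle_{V_z}$, and we obtain
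\[
\int_Q\bG^n:\nabla\vp-\uu^n\cdot\pt\vp=\int_Q\big(\bK_n(\vv^n)-\vv\otimes\vv\big):\nabla\vp-\frac1n\int_0^T\langle M\vv^n,\vp\rangle .
\]
Since $q'>z$, Poincar\'e's inequality gives $\|\vp\|_{L^z(0,T;V_z)}\le C\|\nabla\vp\|_{L^{q'}(Q)}$. So \eqref{hyp} follows from \eqref{Mzero} and \eqref{strong}, and Lemma~\ref{key} applies.

Fix $\eta\in\C_0^\infty(Q)$ and $(\oS,\oD)\in\A$, and take the subsequence and the sets $E_n$ from that lemma. By \eqref{mono},
\begin{align*}
0&\le\int_{E_n}\eta^2(\bS^n-\oS):\big(\bD\vv^n-\oD-\tfrac1n\bJ(\oS)\big)\\
&=\int_{E_n}\eta^2\,\bG^n:\nabla\uu^n+\int_{E_n}\eta^2(\bS-\oS):\bD\uu^n+\int_{E_n}\eta^2(\bS^n-\oS):\big(\bD\vv-\oD-\tfrac1n\bJ(\oS)\big).
\end{align*}
The first integral in the last line has non-positive upper limit by \eqref{concl}. Because $|Q\setminus E_n|\to0$, we have
\begin{align*}
\chi_{E_n}(\bS-\oS)&\to\bS-\oS&&\text{strongly in }L^{r'}(Q),\\
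\chi_{E_n}\big(\bD\vv-\oD-\tfrac1n\bJ(\oS)\big)&\to\bD\vv-\oD&&\text{strongly in }L^r(Q).
\end{align*}
By \eqref{conv}, the second integral tends to zero and the third one converges. We conclude that
\[
\int_Q\eta^2(\bS-\oS):(\bD\vv-\oD)\ge0 .
\]
As $\eta$ is arbitrary, $(\bS-\oS):(\bD\vv-\oD)\ge0$ a.e. By \eqref{criterion}, $(\bS,\bD\vv)\in\A$ a.e.\ in $Q$.

\subsubsection*{Energy inequality}

We may now use \eqref{mono} pointwise with $(\oS,\oD)=(\bS,\bD\vv)$, which gives
\[
\bS^n:\bD\vv^n\ge\bS:\bD\vv^n+(\bS^n-\bS):\big(\bD\vv+\tfrac1n\bJ(\bS)\big)\qquad\text{a.e.\ in }Q.
\]
Since $\bJ(\bS)\in L^r(Q)$, it follows from \eqref{conv} that $\liminf_{n}\int_{Q_t}\bS^n:\bD\vv^n\ge\int_{Q_t}\bS:\bD\vv$ for every $t$. The same argument in $L^2(\Gamma)$ gives $\liminf_n\int_{\Gamma_t}\sg^n\cdot\vv^n\ge\int_{\Gamma_t}\sg\cdot\vv$. We drop the non-negative term containing $M$ from \eqref{energyn} and use \eqref{everyt} with the weak lower semicontinuity of the norm. This proves \eqref{energy} for all $t\in[0,T]$.

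If $r\ge11/5$, then $z=r$, and we can take $\vp=\vv(t)$ in \eqref{weak}. Integration in time, \eqref{parts} and \eqref{cancel} with $\delta=0$ give equality in \eqref{energy}.

\subsubsection*{Initial data attainment}

By \eqref{everyt}, $\vv(t)\tow\vv_0$ in $H$ as $t\to0_+$. By \eqref{energy}, $\limsup_{t\to0_+}\|\vv(t)\|_H\le\|\vv_0\|_H$. Hence $\vv(t)\to\vv_0$ strongly in $H$, and the proof of Theorem~\ref{main} is complete.\qed

\appendix

\section{The backward Stokes problem}\label{stokes}

Here integrals and norms are taken over $\R\times\R^3$, and $(\tau,\xi)$ are the Fourier variables dual to $(t,x)$. We use two classical facts, valid for every $s\in(1,\infty)$.
\begin{itemize}
\item[(i)] The operators $\partial_i\partial_j(-\Delta)^{-1}$, with symbols $-\xi_i\xi_j/|\xi|^2$, are bounded on $L^s$, see \cite[Chapter~III]{Stein}.
\item[(ii)] For $h\in L^2\cap L^s$, the solution of $\psi-\pt\psi-\Delta\psi=h$ given by $\hat\psi=(1-i\tau+|\xi|^2)^{-1}\hat h$ satisfies
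\[
\|\psi\|_{L^s}+\|\nabla\psi\|_{L^s}+\|\nabla^2\psi\|_{L^s}+\|\pt\psi\|_{L^s}\le C(s)\|h\|_{L^s}.
\]
See \cite[Chapter~4]{Krylov}. This is also a direct consequence of the Marcinkiewicz multiplier theorem \cite[Chapter~IV, \S6]{Stein}.
\end{itemize}
The following lemma solves $\vp-\pt\vp-\mu\Delta\vp+\nabla\pi=-\diver\bF$, $\diver\vp=0$, by means of a vector potential.

\begin{lemma}\label{linear}
Let $s\in(1,\infty)$, $\mu>0$ and $\bF\in L^2\cap L^s$. There are $\ps$ and $\pi$ such that
\begin{equation}\label{linest}
\|\ps\|_{L^s}+\sqrt\mu\,\|\nabla\ps\|_{L^s}+\mu\|\nabla^2\ps\|_{L^s}+\|\pt\ps\|_{L^s}+\|\pi\|_{L^s}\le C(s)\|\bF\|_{L^s},
\end{equation}
with $C(s)$ independent of $\mu$. Moreover, $\vp:=\curl\ps$ satisfies
\begin{equation}\label{linweak}
\int(\ps-\pt\ps)\cdot\curl\ww+\mu\nabla\vp:\nabla\ww-\pi\diver\ww=\int\bF:\nabla\ww
\end{equation}
for all $\ww\in L^{s'}(\R;W^{1,s'}(\R^3))$, and
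\begin{equation}\label{linenergy}
\mu\int|\nabla\vp|^2\le\int\bF:\nabla\vp<\infty .
\end{equation}
\end{lemma}

\begin{proof}
Put $\hh:=-\curl\diver(-\Delta)^{-1}\bF$ and $\pi:=\diver\diver(-\Delta)^{-1}\bF$. By (i), both are bounded by $\bF$ in $L^s$ and in $L^2$. The identity $\curl\curl=-\Delta+\nabla\diver$ shows that
\begin{equation}\label{helm}
\curl\hh+\nabla\pi=-\diver\bF
\end{equation}
in the sense of distributions. Let $\hat\ps:=(1-i\tau+\mu|\xi|^2)^{-1}\hat\hh$, so that $\ps-\pt\ps-\mu\Delta\ps=\hh$. Applying (ii) to $(t,x)\mapsto\ps(t,\sqrt\mu\,x)$, we obtain \eqref{linest}, and also the same estimate with $2$ in place of $s$.

Testing \eqref{helm} with $\ww\in\C_0^\infty(\R\times\R^3)$ gives \eqref{linweak}. By density, \eqref{linweak} extends to $\ww\in L^{s'}(\R;W^{1,s'}(\R^3))$ and to $\ww\in L^2(\R;W^{1,2}(\R^3))$. In particular we may take $\ww=\vp$, which is solenoidal. By Plancherel's theorem, $\int\ps\cdot\curl\vp=\int|\vp|^2$ and $\int\pt\ps\cdot\curl\vp=0$. Hence $\int|\vp|^2+\mu|\nabla\vp|^2=\int\bF:\nabla\vp$, which proves \eqref{linenergy}.
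\end{proof}

\end{document}
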